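# The temperature limit of laser cooling in a three-level cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest semiclassical temperature of a weakly probed three-level cascade, allowing arbitrary stationary profiles of the probe, of the coupling laser and of the light shifts of the excited levels. If the top level decays at least ten times more slowly than the intermediate one, the limit has a closed form. It is about 0.35 times the Doppler temperature of the top level. It is approached when a force on the intermediate level returns part of the absorbed momentum during the decay. With two standing waves alone, the temperature can approach 0.55 times that Doppler temperature, for any emission pattern. A fourth level removes any limit set by the narrowest linewidth.

---

The temperature of laser-cooled atoms results from a competition between friction and momentum diffusion [1–3]. For a weakly driven two-level atom, it is of the order of the linewidth. The usual ways of going lower rely on several long-lived states, which the bosonic alkaline-earth atoms lack in their ground level.

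For these atoms one can use a cascade $|0\rangle\to|1\rangle\to|2\rangle$. A weak probe drives the broad lower transition, of width $\Gamma_1$, and a second laser couples it to a top level of smaller width $\Gamma_2$ [4]. Cooling of this kind has been observed in magnesium [5] and calcium [6]. Morigi and Arimondo [7] distinguished a regime assisted by electromagnetically induced transparency (EIT) from a colder two-photon regime. In the latter they found temperatures close to $T_{D2}=\hbar\Gamma_2/2k_B$.

It has since become clear that $T_{D2}$ is not a bound. Fully quantum numerical solutions gave lower temperatures, which were attributed to Fano line shapes [8]. Semiclassical calculations gave $0.72\,T_{D2}$ for magnesium [9] and $0.91\,T_{D2}$ for calcium [6]. These values refer to particular beam arrangements. Reference [9] asked what the Doppler limit of a cascade is, and we know of no earlier bound that holds for all arrangements.

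Here we answer this question in the semiclassical, weak-probe regime. Let $r=\Gamma_2/\Gamma_1$. We prove that, for $r\le1/10$, every stationary field configuration has $T\ge T_{\min}$, where

$$
T_{\min}=\frac{T_{D2}}{\sqrt2+\sqrt{1+(1+r)^2}} . \tag{1}
$$

We also construct, for every $r$, fields made of finitely many plane waves whose temperature is arbitrarily close to $T_{\min}$. Equation (1) is therefore the exact limit for $r\le 1/10$. Table I gives its values.

Two effects lower the temperature. Steep field gradients make the recoil of spontaneous photons unimportant, and lead at best to $T_{D2}/2$ for a single excited level. Related ideas underlie cooling at the node of a standing wave [10] and Sisyphus cooling in an excited-state potential [11]. The second effect is specific to a cascade. The velocity is sensed with a large momentum transfer, part of which is taken back while the atom passes through $|1\rangle$.

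**Table I.** Results for the transitions of Ref. [7]. $T_{\rm tw}$ is the optimum of two-photon cooling with copropagating travelling waves, for $\chi_1=\chi_2=1$. For Ca, $r>1/10$, and we prove only that $T_{\min}$ can be approached.

| | Mg | Ca | Cs |
|---|---|---|---|
| $r$ | 0.025 | 0.153 | 0.094 |
| $T_{D2}$ (μK) | 48 | 127 | 12 |
| $T_{\rm tw}/T_{D2}$ | 0.82 | 0.79 | 0.76 |
| $T_{\min}/T_{D2}$ | 0.351 | 0.340 | 0.345 |
| $M\Gamma_2/\hbar k_1^2$ | 10 | 95 | 120 |

We consider an atom of mass $M$ moving along $x$, and set $\hbar=k_B=\Gamma_1=1$. The decays are described by $L_1=|0\rangle\langle1|$ and $L_2=\sqrt r\,|1\rangle\langle2|$. In the basis $|1\rangle,|2\rangle$, the Hamiltonian, the decay matrix and the probe coupling are

$$
H=\begin{pmatrix}E_1&g^*\\ g&E_2\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad
f=\begin{pmatrix}\Omega_1/2\\0\end{pmatrix}. \tag{2}
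$$

Here $g=\Omega_2/2$, $E_1=-\delta_1+V_1$ and $E_2=-\delta_1-\delta_2+V_2$. The complex Rabi frequencies $\Omega_j(x)$ and the light shifts $V_j(x)$ are arbitrary smooth periodic or quasiperiodic functions. The model of Ref. [7] has $V_j=0$ and standing waves $\Omega_j$. A prime denotes $\partial_x$, and $\langle\cdot\rangle$ a spatial average.

We use the standard semiclassical definition $T=D/\alpha$ [2,3]. Here $\alpha>0$ is minus the velocity derivative of the mean force, and $D$ is the momentum diffusion coefficient. Both are taken at $v=0$, averaged over position, and evaluated to second order in $\Omega_1$. For an atom moving at fixed velocity the kinetic energy is replaced by $vp$, where $p=-i\partial_x$ records the momentum received.

At this order the excitations are independent events. The force and $2D$ are the first and second moments of the momentum transfer, weighted by the event rates [1,7]. The probe creates the excited amplitude

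$$
\psi=-(H+vp-i\Gamma/2)^{-1}f .
$$

At $v=0$ we have $\partial_v\psi=-Gp\psi$, with $G=(H-i\Gamma/2)^{-1}$. There are two kinds of event.

(i) The first photon is emitted from $|1\rangle$. The atom returns to $|0\rangle$ with amplitude $\psi_1$.

(ii) The first photon is emitted from $|2\rangle$. The atom is placed in $|1\rangle$ with amplitude $\phi=\sqrt r\,\psi_2$. It then exchanges further momentum with the fields, and may be re-excited many times before reaching $|0\rangle$.

During this second stage, matrices on the excited levels evolve in the Heisenberg picture with

$$
\mathcal LX=i[H,X]-\tfrac12\{\Gamma,X\}+rX_{11}|2\rangle\langle2| .
$$

Let $A(x)$ solve $vA'+\mathcal LA=H'$, and extend it by zero to $|0\rangle$. The mean of $p+A$ is then conserved, and equals that of $p$ once the atom is in $|0\rangle$. Hence $A_{11}$ is the mean momentum gained in the second stage.

Let $\varrho$ be the time integral of the excited-state density matrix of an atom at rest that starts in $|1\rangle$. It satisfies ${\rm Tr}(\varrho X)=-(\mathcal L^{-1}X)_{11}$. At $v=0$ write

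$$
A=\begin{pmatrix}a&c^*\\c&a+d\end{pmatrix},\qquad
\varrho=\begin{pmatrix}1&\eta^*\\ \eta&t\end{pmatrix},\qquad
z=\frac{1+r}2+i(E_2-E_1).
$$

The equation $\mathcal LA=H'$ reads

$$
E_1'=-2\,{\rm Im}(g^*c)-a,\quad E_2'=2\,{\rm Im}(g^*c)-rd,\quad g'=-igd-z^*c, \tag{3}
$$

and the time-integrated Bloch equations give

$$
\eta=(1-t)\zeta,\qquad \zeta=-\frac{ig}{z},\qquad \frac t{1-t}=\frac{1+r}{r}|\zeta|^2 . \tag{4}
$$

By Lindblad's identity [12], the mean of $(p+A)^2$ grows at the rate given by the mean of $\sum_j[L_j,A]^\dagger[L_j,A]$. Its initial density is $|(p+a)\phi|^2+|c\phi|^2$, and

$$
[L_1,A]=|0\rangle\big(a\langle1|+c^*\langle2|\big),\qquad
[L_2,A]=\sqrt r\,\big(c|1\rangle\langle1|+d|1\rangle\langle2|-c|2\rangle\langle2|\big).
$$

Taking the trace with $\varrho$ and adding the events (i), we obtain

$$
2D=\big\langle|p\psi_1|^2+|(p+a)\phi|^2+\sigma^2|\phi|^2\big\rangle+2D_s, \tag{5}
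$$

$$
\sigma^2=a^2+(1+r)(1+t)|c|^2+rt\,d^2+2(a+rd)\,{\rm Re}(c^*\eta). \tag{6}
$$

The recoil of the spontaneous photons contributes

$$
2D_s=\big\langle\chi_1k_1^2(|\psi_1|^2+|\phi|^2)+\chi_2k_2^2(1+rt)|\phi|^2\big\rangle ,
$$

where $k_j$ are the optical wave numbers and $\chi_j$ the second moments of the emission patterns.

The mean force is $\langle\psi_1^*p\psi_1+\phi^*(p+A_{11})\phi\rangle$. Differentiating the equation for $A$ gives $\partial_vA_{11}={\rm Tr}(\varrho A')$. After an integration by parts,

$$
\alpha=\Big\langle2\,{\rm Re}\big[(p\psi+a\psi_2|2\rangle)^\dagger\,\Gamma G\,p\psi\big]+b\,(|\phi|^2)'+\beta|\phi|^2\Big\rangle, \tag{7}
$$

$$
b={\rm Tr}(\varrho A)=a+t(a+d)+2\,{\rm Re}(c^*\eta),\qquad \beta={\rm Tr}(\varrho'A).
$$

Equations (5)–(7) hold for any coupling strength and detunings. They include all recycling on the upper transition and the resulting correlations.

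We now prove the lower bound by comparing the integrands of Eqs. (5) and (7) at each point. Where $\phi\ne0$, define

$$
y=\frac{p\phi}{\phi},\qquad u=y+a=P-i\kappa,\qquad u_1=\frac{p\psi_1}{\phi},\qquad
\begin{pmatrix}w_1\\w_2\end{pmatrix}=\frac{r\,\Gamma^{1/2}Gp\psi}{\phi},
$$

with $P$ and $\kappa$ real, so that $\kappa=|\phi|'/|\phi|$. Put

$$
\mu=\frac1{\sqrt8},\quad \lambda=2\mu+\tfrac12\sqrt{1+(1+r)^2},\quad m=\lambda-3\mu,\quad P_0=\frac\mu m,\quad \kappa_0=\frac{1+r}{2m}.
$$

Then $T_{\min}=r/4\lambda$, and

$$
m(m+2\mu)=\mu^2+(1+r)^2/4 . \tag{8}
$$

For $r\le1/10$ these constants obey

$$
\sqrt2+\mu r\le\lambda\le1.451,\quad m\ge\mu,\quad 0.907\le P_0\le1,\quad 1.411\le\kappa_0\le\sqrt2 .
$$

The integrand of $2\lambda(D-D_s)-r\alpha/2$ equals $|\phi|^2(\Phi+\Psi)$, where

$$
\Phi=\lambda(|u_1|^2+|u|^2+a^2)-{\rm Re}(u_1^*w_1+u^*w_2)-r\kappa a,
$$

$$
\Psi=\lambda(\sigma^2-a^2)-r\kappa(b-a)-r\beta/2 .
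$$

It suffices to show that $\Phi+\Psi\ge0$. The integrand is continuous in $\phi$ at fixed $\phi'$, $\psi_1'$, $H$ and $H'$, so zeros of $\phi$ are then covered too. We proceed in three steps.

(a) *$\Phi$ is a sum of squares.* By definition,

$$
(E_1-\tfrac i2)w_1+\frac{g^*w_2}{\sqrt r}=ru_1,\qquad \sqrt r\,gw_1+(E_2-\tfrac{ir}2)w_2=ry. \tag{9}
$$

Multiply the first equation by $w_1^*$ and the second by $w_2^*/r$. The imaginary part of the sum gives

$$
|w_1|^2+|w_2|^2-2\,{\rm Im}(ru_1^*w_1+y^*w_2)=0 .
$$

Add $\mu$ times this expression to $\Phi$ and complete the square in $w_2$, using ${\rm Re}(iu^*y)=a\kappa$. With $\epsilon_1=w_2-iy-\sqrt2u$, the result is

$$
\Phi=\mu|\epsilon_1|^2+m(P^2+\kappa^2)+(m+2\mu)a^2+2\mu aP-(1+r)a\kappa+\mu Q^2,
$$

where

$$
\mu Q^2=\lambda|u_1|^2+\mu|w_1|^2-{\rm Re}(u_1^*w_1)-2\mu r\,{\rm Im}(u_1^*w_1).
$$

Set $\epsilon_P=P+P_0a$ and $\epsilon_\kappa=\kappa-\kappa_0a$. Equation (8) gives, for every $r$,

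$$
\Phi=\mu|\epsilon_1|^2+m(\epsilon_P^2+\epsilon_\kappa^2)+\mu Q^2 . \tag{10}
$$

From here until the end of step (c) we assume $r\le1/10$. Then $Q^2\ge4|u_1|^2-\sqrt{8.04}\,|u_1w_1|+|w_1|^2\ge0$. Minimizing over either modulus yields

$$
|w_1|\le1.42\,Q,\qquad |u_1|\le0.71\,Q . \tag{11}
$$

With $\epsilon^2=|\epsilon_1|^2+\epsilon_P^2+\epsilon_\kappa^2$, we have $\Phi\ge\mu(\epsilon^2+Q^2)$.

(b) *Recycling gains at most a term of order $rt$.* Choose the constant phase of $|2\rangle$ so that $\zeta\ge0$ at the point considered, and write $z=|z|e^{i\theta}$. Differentiating $\zeta$ and using Eq. (3) gives $(1-t)\zeta'=Z-i\eta d$, where

$$
Z=ie^{-i\theta}\Big[(1-t)e^{-i\theta}c+\frac{4rt}{1+r}{\rm Re}(e^{-i\theta}c)+\frac{2\eta\cos\theta}{1+r}(rd-a)\Big].
$$

Equation (4) then gives $t'=2(1+r)\eta\,{\rm Re}Z/r$ and $\eta'=Z-2t\,{\rm Re}Z-i\eta d$. Therefore

$$
\frac{r\beta}2=(1+r)\eta(a+d)\,{\rm Re}Z+r\,{\rm Re}\big[c^*(Z-2t\,{\rm Re}Z-i\eta d)\big]. \tag{12}
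$$

Let $C=|c|$ and $(\tilde a,\tilde d,\tilde\kappa)=\sqrt{rt}\,(|a|,|d|,|\kappa|)$. Note that $\eta=s\sqrt{rt}$, with $s^2=(1-t)/(1+r)$. The first two terms in the bracket of $Z$ have a sum of modulus at most $C$. Hence

$$
|{\rm Re}Z|\le C+\frac{s(\tilde a+r\tilde d)}{1+r},\qquad
|Z-2t\,{\rm Re}Z|\le|Z|\le C+\frac{2s(\tilde a+r\tilde d)}{1+r}.
$$

Inserting Eqs. (6) and (12) and the expression for $b$ into $\Psi$, we find

$$
\begin{aligned}
\Psi\ge{}&[\lambda(1+r)-r]\,C^2+(\lambda-rs^2)\,\tilde d^{\,2}
-s\Big[2r\lambda+1+2r+\frac{2r^2}{1+r}\Big]C\tilde d\\
&-s\Big[2\lambda+1+r+\frac{2r}{1+r}\Big]\tilde aC
-s^2\big[(1+r)\tilde a\tilde d+\tilde a^2\big]-\tilde\kappa\,(\tilde a+\tilde d+2rsC).
\end{aligned}
$$

Since $s^2\le1/(1+r)$, the right side is at least

$$
1.41C^2+1.35\tilde d^{\,2}-1.44C\tilde d-(4\tilde a+0.2\tilde\kappa)C-(\tilde a+\tilde\kappa)\tilde d-\tilde a^2-\tilde a\tilde\kappa .
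$$

Its minimum over $C$ and $\tilde d$ is at least $-(6.2\tilde a^2+3\tilde a\tilde\kappa+0.32\tilde\kappa^2)$. Thus

$$
\Psi\ge-rt\,N^2,\qquad N=2.5|a|+0.6|\kappa| . \tag{13}
$$

(c) *The coupling that permits recycling costs more than this.* The imaginary part of the definition of $\epsilon_1$ gives

$$
Ja=-{\rm Im}\,w_2+{\rm Im}\,\epsilon_1+\epsilon_P-\sqrt2\epsilon_\kappa,\qquad J=1+P_0+\sqrt2\kappa_0\ge3.9 .
$$

In particular, $|a|\le(|w_2|+2\epsilon)/3.9$. Since $y=\epsilon_P-i\epsilon_\kappa-(1+P_0+i\kappa_0)a$, it follows that

$$
|y|\le0.63|w_2|+2.26\,\epsilon . \tag{14}
$$

The same relation gives

$$
2.5a\pm0.6\kappa=n_\pm(-{\rm Im}\,w_2+{\rm Im}\,\epsilon_1+\epsilon_P)-(\sqrt2n_\pm\mp0.6)\epsilon_\kappa ,
$$

where $n_\pm=(2.5\pm0.6\kappa_0)/J$ are positive, $n_+\le0.86$ and $n_-\le0.425$. By the Cauchy–Schwarz inequality,

$$
N\le0.86|w_2|+1.37\,\epsilon . \tag{15}
$$

Now multiply the second of Eqs. (9) by $\sqrt r\,w_1^*$, and subtract $\sqrt r\,w_2$ times the conjugate of the first:

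$$
g\,(r|w_1|^2-|w_2|^2)-i\sqrt r\,z\,w_1^*w_2=r^{3/2}(yw_1^*-u_1^*w_2).
$$

Divide by $|z|\ge(1+r)/2$, multiply by $\sqrt{(1+r)t(1-t)/r}$, and use Eq. (4). This yields

$$
t|w_2|^2\le rt|w_1|^2+\sqrt{t(1-t)}\,\big[1.049|w_1w_2|+0.191(|yw_1|+|u_1w_2|)\big].
$$

By Eqs. (11) and (14), $X=\sqrt t\,|w_2|$ satisfies

$$
X^2\le1.8\sqrt{1-t}\,QX+0.63\sqrt{t(1-t)}\,Q\epsilon+0.45^2\,tQ^2 .
$$

This implies $X\le(1.8\sqrt{1-t}+0.45\sqrt t)\,Q+0.35\sqrt t\,\epsilon$. Equation (15) then gives

$$
\sqrt t\,N\le(1.55\sqrt{1-t}+0.39\sqrt t)\,Q+1.68\sqrt t\,\epsilon .
$$

The sum of the squares of the two coefficients is a quadratic form in the unit vector $(\sqrt{1-t},\sqrt t)$. Its largest eigenvalue is below $3.4$. Consequently

$$
rtN^2\le0.34\,(Q^2+\epsilon^2)\le\mu\,(Q^2+\epsilon^2)\le\Phi .
$$

With Eq. (13), this proves $\Phi+\Psi\ge0$, and hence $T\ge T_{\min}$. The coefficients $D$ and $\alpha$ add for mutually incoherent probes and for slowly alternated configurations, so the bound covers these cases as well.

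We next show that the bound can be approached. Take $\delta_1\to\infty$ at fixed profiles $V_1$ and $E_2$, with a uniform coupling $g=\delta_1^{1/3}$. Then $\psi_1$ becomes negligible relative to $\psi_2$, and $\phi\propto\Omega_1/(E_2-ir/2)$. Equations (3) and (4) give $c,\zeta\to0$ and $a\to-V_1'$, with $d$ bounded. Thus $\sigma^2\to a^2$, $b\to a$ and $\beta\to0$, so that

$$
\begin{aligned}
2D&=\big\langle|(p+a)\phi|^2+(a^2+\chi_1k_1^2+\chi_2k_2^2)|\phi|^2\big\rangle,\\
\alpha&=\Big\langle2\,{\rm Re}\frac{[(p+a)\phi]^*\,p\phi}{E_2-ir/2}+a\,(|\phi|^2)'\Big\rangle .
\end{aligned} \tag{16}
$$

The choice $\phi=e^{i(k_1+k_2)x}$, $a=0$, $E_2=r/2$ gives the travelling-wave values in Table I.

In this limit $\Psi=Q=0$, and Eq. (10) identifies the optimum. With $\xi=a_0x$, take

$$
V_1=|\xi|,\qquad \phi=\exp\{-[\kappa_0-i(1+P_0)]\,|\xi|\},\qquad E_2=E_0 . \tag{17}
$$

Then $\epsilon_P=\epsilon_\kappa=0$. The remaining condition $\epsilon_1=0$ reads $E_0-ir/2=ry/(iy+\sqrt2u)$. It has a real solution if $|y|^2=2|u|^2$, and this equality follows from Eq. (8). Hence $T=T_{\min}\,[1+O(k_j^2/a_0^2)]$.

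For small $r$ the two-photon detuning is $-\Gamma_2/\sqrt8$. The mean absorbed momentum has magnitude $2a_0$ on either side of the origin, and the force on $|1\rangle$ returns half of it.

The profile (17) has a kink and varies on a scale below the wavelength. It can nevertheless be approximated with propagating waves, using superoscillations [13].

First truncate it to $|\xi|\le L$. Approximate $\phi$ there, in the Sobolev norm $H^1$, by a polynomial $F$ that vanishes at $\pm L$. Approximate $V_1$ by a polynomial in the same norm. The gradient terms of Eq. (16) are continuous under these approximations, and the truncation error vanishes as $L\to\infty$.

Next choose $\Omega_1\propto F$ and $E_2=E_0+r(\xi/L)^{2n}$. As $n\to\infty$, the resulting $\phi$ tends to a multiple of $F$ inside the interval and to zero outside, also with polynomial weights. The zeros of $F$ keep $\phi'$ bounded near $\pm L$, so dominated convergence applies to all terms.

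Finally substitute $\xi=(a_0/k_0)\sin k_0x$. For sufficiently small $k_0$, all these polynomials become finite sums of plane waves whose wave numbers along $x$ are below the optical ones. Tilted beams can provide them. As $a_0\to\infty$, each period contains two mirror copies of the profile and the recoil term becomes negligible. The mean force at rest vanishes by symmetry. This completes the proof that $T_{\min}$ is approached.

The construction requires additional light-shift beams and very large intensities. Much of the improvement, however, is available with the two lasers of Ref. [7] alone. Let $V_j=0$ and $g=g_0\sin k_2x$, and take $\delta_1\to+\infty$ at fixed $S=g^2/\delta_1=S_0\sin^2k_2x$. Equation (3) now gives $c\to0$, ${\rm Im}(g^*c)\to-S'/2$ and $a\to S'/\Gamma_1$. Equation (16) applies again, with $E_2$ replaced by $E_2+S$ and $\phi\propto\Omega_1g/(E_2+S-i\Gamma_2/2)$.

Choose $\delta_1+\delta_2=-\Gamma_2/2$. Let first $\Gamma_1/\Gamma_2\to\infty$, so that $a\to0$, and then $S_0/\Gamma_2\to\infty$. The scattering concentrates at the nodes of the coupling laser. Near a node,

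$$
\phi\propto\frac{\xi}{Y-i},\qquad Y=1+\xi^2,\qquad \xi=k_2x\sqrt{2S_0/\Gamma_2}.
$$

The spontaneous recoil and the gradient of the probe become negligible on this scale. Contour integration gives

$$
I_0=\int|\partial_\xi\phi|^2d\xi=\frac{\pi}{\sqrt2\,(\sqrt2+1)^{3/2}},\qquad
I_1=\int|\partial_\xi\phi|^2\frac{2Y\,d\xi}{1+Y^2}=\frac{3(\sqrt2+1)}8\,I_0 .
$$

Therefore, independently of $\chi_1$ and $\chi_2$,

$$
\frac{T}{T_{D2}}\to\frac{I_0}{2I_1}=\frac43(\sqrt2-1)\approx0.55 . \tag{18}
$$

In the optimum (17), the returned momentum fluctuates as much as its mean, because the time spent in $|1\rangle$ is exponentially distributed. An additional level allows an almost deterministic return. Suppose that the probe excites only a level $|3\rangle$, which decays to $|2\rangle$ at rate $\Gamma_3$. The probe has effective wave number $q$ and detuning $-\Gamma_3/2$, so its excitation rate obeys $\partial_v\ln R=-2q/\Gamma_3$. As in quench cooling [14], a second field empties $|2\rangle$. We take it to couple $|2\rangle$ resonantly to $|1\rangle$, with effective wave number $K$, and alternate the arrangement with its mirror image.

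In the strong-coupling limit the two levels are equally populated. Each emission is then a decay $2\to1$ with probability $r/(1+r)$. The number $n$ of these decays is geometrically distributed, with mean $r$ and variance $r(1+r)$, independently of $v$. An event transfers the momentum $q+K(n-1)$, plus a spontaneous recoil of variance $p_s^2$. The choice $K=q/(1+\sqrt r)$ makes the mean transfer $q\sqrt r$, and the variance of $Kn$ at most $q^2r$. Hence

$$
k_BT\le\frac{\hbar\Gamma_3}{2}\sqrt{\frac{\Gamma_2}{\Gamma_1}}\left(1+\frac{p_s^2}{2rq^2}\right). \tag{19}
$$

For $\Gamma_3=\Gamma_2$ and multiphoton couplings with $q\gg p_s/\sqrt r$, this tends to $\sqrt r\,T_{D2}$. It can be arbitrarily small compared with the Doppler temperature of every level.

In conclusion, Eq. (1) is the exact temperature limit of a weakly probed three-level cascade with $\Gamma_2\le\Gamma_1/10$, over both the EIT and two-photon regimes. It is about one third of the temperature found in Ref. [7], and half of that found in Ref. [9]. A four-level cascade has no such limit.

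These statements concern the semiclassical theory. They require the recoil energy associated with the field gradients to be small compared with $\hbar\Gamma_2$. The last row of Table I shows that this leaves some room for Ca and Cs, whereas recoil corrections will matter for Mg. The lower bound does not cover a saturating probe, rapidly modulated coupling fields, or $r>1/10$.
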